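# Determining a Semisimple Lie Algebra from Its Degrees Prime to $M$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Larsen's theorem that compact semisimple Lie groups with the same representation degrees have isomorphic Lie algebras. For any positive integer $M$, the degrees prime to $M$ are already enough.

## 0. Introduction

Let $G$ be a compact semisimple Lie group, assumed connected as usual. The degrees of its irreducible representations $V$, counted with multiplicity, are recorded by Witten's zeta-function [3],
$$\zeta_G(s)=\sum_V(\dim V)^{-s}.$$
Larsen [2] proved that the Lie algebra of $G$ can be recovered from $\zeta_G(s)$, and showed by example that $G$ itself cannot. His proof of the first statement is the only earlier one we know. It rests on the *efficiency* of a root system, a maximum over pairs of disjoint subsystems. Efficiencies, and weights realizing them, are found type by type, with machine calculations in the exceptional cases. The simple factors are then matched by an induction that uses a rapidly growing family of primes, one for each factor.

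Two observations make all of this unnecessary. The first is that an irreducible representation of the universal cover of $G$ descends to $G$ whenever its degree is prime to $|\pi_1(G)|$. If we keep only such degrees, the zeta-function becomes a product over the simple factors, and factors common to two groups can be cancelled. It therefore suffices to find *one* common factor. This reduction is made in §1.

The second is that a common factor can be found by looking at the degrees that grow most slowly. Let one coordinate in Weyl's dimension formula be a large prime $p$, and fix the others. The resulting degree is divisible by $p$ and has order of magnitude $p^d$. If $d$ is as small as possible, the other group can produce these degrees only in essentially the same way, and we obtain an identity between polynomials in one variable. The zeros of these polynomials depend on as many parameters as the rank of the simple factor involved. So the two groups have factors with the same $d$ and the same rank. These two numbers determine the type, except for the pair $B_n$, $C_n$, which is separated by parity. The two numbers are discussed in §2, and the proof is completed in §3.

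Several ideas come from [2]: to weigh the size of a degree against its divisibility by a large prime congruent to $1$ modulo a fixed integer, to pass to polynomials in that prime, and to separate $B_n$ from $C_n$ using the zeros of those polynomials and a factor $2^n$. No result of [2] is used. The determinant argument in §1 is a classical device of character theory. Besides standard Lie theory, we need only that for each $N$ there are infinitely many primes $p\equiv1\pmod N$.

## 1. Sieving the zeta-function

All root systems are reduced and come with a chosen basis; the empty system is allowed. A **vertex** of a root system $R$ is a vertex of its Dynkin diagram. Let $X_R$ be the $\mathbb Q$-span of the fundamental weights $\varpi_k$. We write its elements as $x=\sum x_k\varpi_k$, and put $\rho=\sum\varpi_k$.

Let $\Phi_R$ be the set of positive *coroots*. They are linear forms in the $x_k$ with non-negative integer coefficients, and the simple coroots are the $x_k$ themselves. Put
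$$\Delta_R=\prod_{\alpha\in\Phi_R}\alpha(\rho),\qquad P_R(x)=\frac1{\Delta_R}\prod_{\alpha\in\Phi_R}\alpha(x).$$
Call $x$ **strictly dominant** if all $x_k$ are positive integers. By Weyl's formula ([1] VIII, §9, Th. 2), $P_R(x)$ is then the degree of the irreducible representation with highest weight $x-\rho$ of the simply connected group of type $R$. We call these numbers the **degrees of $R$**.

For a positive integer $M$, define the formal Dirichlet series
$$\zeta_R^M(s)=\sum_{\substack{x\text{ strictly dominant}\\ \gcd(P_R(x),M)=1}}P_R(x)^{-s}.$$
Its first coefficient is $1$, so it is invertible. A product is prime to $M$ exactly when its factors are, so
$$\zeta^M_{R\sqcup S}(s)=\zeta^M_R(s)\,\zeta^M_S(s).\tag{1}$$

**Lemma 1.1:** *If $G$ has root system $R$ and $|\pi_1(G)|$ divides $M$, then $\zeta_R^M(s)$ is the part of $\zeta_G(s)$ contributed by the degrees prime to $M$.*

*Proof:* Write $G=\tilde G/K$, with $\tilde G$ simply connected and $K\cong\pi_1(G)$ central. Let $V$ be an irreducible representation of $\tilde G$ whose degree $n$ is prime to $M$. By Schur's lemma, an element of $K$ acts on $V$ by a scalar $c$, and $c^M=1$. Since $\tilde G$ has no non-trivial one-dimensional representation, $\det V$ is trivial, so $c^n=1$. Hence $c=1$, and $V$ is a representation of $G$. ∎

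## 2. Two invariants of a vertex

**Definition 2.1:** *For a vertex $i$ of $R$, let $\Phi_i=\{\alpha\in\Phi_R\mid\alpha(\varpi_i)\ne0\}$. We write $d(i)=|\Phi_i|$, and $r(i)$ for the rank of the irreducible component of $R$ containing $i$.*

Fix an ordering of $\Phi_i$, and define a linear map
$$Z_i\colon X_R\to\mathbb Q^{d(i)},\qquad Z_i(x)=\Bigl(-\frac{\alpha(x)}{\alpha(\varpi_i)}\Bigr)_{\alpha\in\Phi_i}.$$
If $x_k>0$ for all $k\ne i$, then $P_R(x+t\varpi_i)$ is a polynomial in $t$ of degree $d(i)$, and $Z_i(x)$ lists its zeros with multiplicity.

**Lemma 2.2:** *The linear map $Z_i$ has rank $r(i)$.*

*Proof:* The forms in $\Phi_i$ involve only the coordinates $x_k$ with $k$ in the component of $i$. We must show that each such $x_k$ lies in their span. Let $i=k_0,k_1,\dots,k_l=k$ be the path from $i$ to $k$ in the diagram. The sum of the simple coroots over a connected set of vertices is a coroot ([1] VI, §1, Cor. 3 of Prop. 19). So $x_{k_0}+\dots+x_{k_m}\in\Phi_i$ for $0\le m\le l$, and $x_k$ is in the span of these forms. ∎

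**Lemma 2.3:** *An irreducible root system is determined by its rank $n$ and the minimum of $d$ over its vertices, except that $B_n$ and $C_n$, $n\ge3$, are not distinguished. For these two systems the minimum is attained only at vertex $1$, in Bourbaki's numbering.*

*Proof:* The number $d(k)$ is the number of positive roots lost when the vertex $k$ is deleted from the diagram. The standard root counts ([1] Planches) give:

| Type | $d(k)$, $k=1,\dots,n$ | Minimum |
|---|---|---|
| $A_n$ | $k(n+1-k)$ | $n$ |
| $D_n$, $n\ge4$ | $k(4n-3k-1)/2$ for $k\le n-2$; otherwise $n(n-1)/2$ | $2n-2$ |
| $B_n,\ C_n$, $n\ge2$ | $k(4n-3k+1)/2$ | $2n-1$ |
| $G_2$ | $5,5$ | $5$ |
| $F_4$ | $15,20,20,15$ | $15$ |
| $E_6$ | $16,21,25,29,25,16$ | $16$ |
| $E_7$ | $33,42,47,53,50,42,27$ | $27$ |
| $E_8$ | $78,92,98,106,104,97,83,57$ | $57$ |

In a given rank, different rows have different minima; also $B_2\cong C_2$. For $B_n$ and $C_n$ we have $d(k)-d(1)=(k-1)(4n-3k-2)/2$, which is positive when $1<k\le n$ and $n\ge3$. ∎

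## 3. The main theorem

**Proposition 3.1:** *Let $M$ be a positive integer and $i$ a vertex of an irreducible root system $R$. Let $S$ be a root system with $d(j)\ge d(i)$ for all of its vertices $j$. Suppose that every degree of $R$ prime to $M$ is a degree of $S$. Then $S$ has a vertex $j$ with*
$$d(j)=d(i),\qquad r(j)\ge r(i),$$
*for which there is an identity of polynomials in $t$,*
$$P_R(x+t\varpi_i)=P_S(v+at\varpi_j).\tag{2}$$
*Here all $x_k$ are positive integers congruent to $1$ modulo $M$, the coordinates $v_k$ of $v\in X_S$ are positive integers for $k\ne j$, and $a$ is a positive rational number.*

*Proof:* Put $d=d(i)$ and $N=M\Delta_R$. We begin by choosing $x$. Consider the finitely many subspaces
$$Z_i^{-1}\bigl(\sigma Z_j(X_S)\bigr)\subset X_R,\tag{3}$$
where $j$ is a vertex of $S$ with $d(j)=d$ and $r(j)<r(i)$, and $\sigma$ permutes the coordinates of $\mathbb Q^d$. By Lemma 2.2, they are proper. A product of non-zero linear forms cannot vanish identically on a product of infinite subsets of $\mathbb Q$. We can therefore fix a strictly dominant $x$, with all $x_k\equiv1\pmod N$, lying in none of the subspaces (3).

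Let $p$ run over the primes congruent to $1$ modulo $N$. Implied constants below are independent of $p$. Let $x'=x+(p-x_i)\varpi_i$, the result of replacing the $i$th coordinate of $x$ by $p$. Then $P_R(x')=O(p^d)$. As $x'\equiv\rho\pmod N$, we have
$$\Delta_RP_R(x')=\prod_{\alpha\in\Phi_R}\alpha(x')\equiv\Delta_R\pmod{M\Delta_R},$$
so $P_R(x')\equiv1\pmod M$. One factor of this product is $x'_i=p$, and $p\nmid\Delta_R$, so $p$ divides $P_R(x')$.

By hypothesis, $P_R(x')=P_S(y)$ for some strictly dominant $y\in X_S$ depending on $p$. Then $p\mid\beta(y)$ for some $\beta\in\Phi_S$. If $y_j$ is a largest coordinate of $y$, it follows that
$$p\le\beta(y)\le\beta(\rho)\,y_j\le\Delta_S\,y_j.\tag{4}$$
On the other hand, each of the $d(j)$ coroots in $\Phi_j$ is at least $y_j$ at $y$. The remaining positive coroots are at least $1$ at $y$, and they include the other coordinates. Hence
$$y_j^{\,d(j)}\prod_{k\ne j}y_k\le\Delta_SP_S(y)=O(p^d).\tag{5}$$
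Since $d(j)\ge d\ge1$, (5) gives $y_j=O(p)$, so the positive integer $\beta(y)/p$ is bounded, by (4). Substituting $y_j\ge p/\Delta_S$ in (5) shows that the $y_k$ with $k\ne j$ are bounded, and that $d(j)=d$ when $p$ is large.

We may therefore restrict $p$ to an infinite set on which $j$, $\beta$, $\beta(y)/p$, and all $y_k$ with $k\ne j$ are constant, with $d(j)=d$. On this set $\beta(y)$ is a fixed positive multiple of $p$, and it differs from $\beta(\varpi_j)y_j$ by a constant. Thus $\beta(\varpi_j)>0$, and $y_j=ap+b$ for fixed rational numbers $a>0$ and $b$. Writing $t=p-x_i$, we have $y=v+at\varpi_j$ for a fixed $v$ of the required kind. So (2) holds for infinitely many $t$, and hence identically.

Comparing zeros in (2) gives $Z_i(x)=\sigma Z_j(v/a)$ for some permutation $\sigma$. As $x$ avoids the subspaces (3), we must have $r(j)\ge r(i)$. ∎

**Theorem 3.2:** *Let $G$ and $H$ be compact semisimple Lie groups. If $\zeta_G(s)=\zeta_H(s)$, their Lie algebras are isomorphic. In fact, it suffices that for some positive integer $M$ the two series have the same $n$th coefficient for all $n$ prime to $M$.*

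*Proof:* Replacing $M$ by a multiple, we may assume that it is even and divisible by $|\pi_1(G)|$ and $|\pi_1(H)|$. Let $R$ and $S$ be the root systems of $G$ and $H$; we must show that $R\cong S$. Lemma 1.1 gives $\zeta^M_R(s)=\zeta^M_S(s)$. By (1), this equality survives the removal of a common irreducible component. So we may assume that no component of $R$ is isomorphic to a component of $S$, and we must show that both systems are empty.

Suppose not. Among the vertices of $R\sqcup S$ that minimize $d$, choose a vertex $i$ with $r(i)$ as large as possible. In case of a tie, choose it in a component of type $C$ if we can. By symmetry, we may assume that $i$ lies in a component $R_0$ of $R$.

Every degree of $R_0$ is a degree of $R$, so those prime to $M$ are degrees of $S$. Apply Proposition 3.1 to $R_0$ and $S$, and let $S_0$ be the component of $S$ containing the resulting vertex $j$. We have $d(j)=d(i)$, and the choice of $i$ forces $r(j)=r(i)$. Both vertices minimize $d$ on their components, and $R_0\not\cong S_0$. By Lemma 2.3 and our rule for ties,
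$$R_0=C_n,\qquad S_0=B_n,\qquad n\ge3,$$
and $i$ and $j$ are the first vertices of these systems.

We show that (2) is impossible in this case. Let $\xi$ and $\eta$ be the usual $\varepsilon$-coordinate vectors of $x$ and of the $S_0$-component of $v$. Thus $\varpi_1=\varepsilon_1$ in both systems, and
$$x_k=\xi_k-\xi_{k+1},\quad v_k=\eta_k-\eta_{k+1}\quad(k<n),\qquad x_n=\xi_n,\quad v_n=2\eta_n.$$
In particular, $\xi_2>\dots>\xi_n>0$ and $\eta_2>\dots>\eta_n>0$. In $\varepsilon$-coordinates, both $P_{C_n}$ and $P_{B_n}$ are constant multiples of
$$F(z)=\prod_kz_k\prod_{k<l}(z_k^2-z_l^2).$$
The point $(n,n-1,\dots,1)$ is $\rho$ for $C_n$ and $\rho+\varpi_n$ for $B_n$. At this point $P_{C_n}$ equals $1$, while $P_{B_n}$ equals $2^n$, the degree of the spin representation. So $P_{B_n}=2^nP_{C_n}$, and (2) becomes
$$F(\xi+t\varepsilon_1)=2^n\,m\,F(\eta+at\varepsilon_1),\tag{6}$$
where the positive integer $m$ is the degree contributed by the other components of $S$.

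The zeros of the left side of (6) are
$$-\xi_1-\xi_2<\dots<-\xi_1-\xi_n<-\xi_1<-\xi_1+\xi_n<\dots<-\xi_1+\xi_2.$$
Those of the right side are given by the same list with $\eta/a$ in place of $\xi$. Hence $\eta=a\xi$. Since $F$ is homogeneous of degree $n^2$, (6) reduces to $1=2^nma^{n^2}$. As $n\ge3$, we have $v_2=\eta_2-\eta_3=ax_2$, and therefore
$$x_2^{\,n^2}=2^n\,m\,v_2^{\,n^2}.$$
The right side is an even integer. The left side is odd, because $x_2\equiv1\pmod M$ and $M$ is even. This contradiction proves the theorem. ∎
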